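# Non-Negativity of All-Genus BMN Two-Point Functions With Three String Modes at Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Huang proposed that the normalized two-point functions of BMN operators with three string modes in free $\mathcal N=4$ super-Yang-Mills theory are transition probabilities of tensionless strings. The required non-negativity has been proven at genus one and, with computer assistance, at genus two. We show that every higher genus term is bounded by an explicit multiple of the torus term, uniformly in the mode numbers. It follows that the sum over all genera is non-negative for all mode numbers when the string coupling satisfies $g\le 1$. The range $g\le 1/6$ needs no computer-assisted input. At small $g$ we also construct a unitary operator whose squared matrix elements reproduce these probabilities, up to an error smaller than any power of $g$. Non-negativity of the individual terms of genus $h\ge3$ remains open.

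## 1 Introduction

The operators of Berenstein, Maldacena and Nastase (BMN) describe closed strings on the pp-wave background [1]. In the free gauge theory the dual strings are tensionless. They still interact, with coupling $g=J^2/N$, where $J$ is the R-charge and $N$ is the number of colors [2, 3].

We consider three string modes in different transverse directions. A state is labeled by $m=(m_1,m_2,m_3)\in\mathbb Z^3$ with the level matching condition $\sum_i m_i=0$. We write
$$
\langle \bar O^J_m O^J_n\rangle_h=g^{2h}F_h(m,n),\qquad 
w_h=\frac1{4^h(2h+1)!},\qquad 
W(g)=\sum_{h\ge0}w_hg^{2h}=\frac{2\sinh(g/2)}{g}. \tag{1.1}
$$
The $F_h$ are real and symmetric, $F_0(m,n)=\delta_{m,n}$, and the normalized all-genus function satisfies [6, 7]
$$
p_{mn}=\frac1{W(g)}\sum_{h\ge0}g^{2h}F_h(m,n),\qquad \sum_n p_{mn}=1. \tag{1.2}
$$
We say that $m$ and $n$ are in the same *sector* if they have zero entries in the same positions. All $F_h$ vanish between different sectors. The sector with $m_3=0$ and $m\neq0$ is the case of two string modes.

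The holographic dictionary proposed in [5, 6, 7] is
$$
p_{mn}=|\langle m|\hat U(g)|n\rangle|^2 \tag{1.3}
$$
for a unitary operator $\hat U(g)$. This requires $p_{mn}\ge0$, and Du and Huang made the stronger conjecture that $F_h\ge0$ for every $h$. They proved this at genus one, using the formulas of [4], and tested it numerically at genus two [7].

Recently Huang gave a computer-assisted proof that $F_2(m,n)\ge0$ for all mode numbers, together with tests at higher genus [8]. He also showed that individual string diagrams can be negative at large genus, so the conjecture cannot be proven diagram by diagram. Concerning (1.3), he verified necessary polygon conditions at small coupling for each fixed pair of rows.

These results do not give a value $g>0$ at which the whole matrix $p_{mn}$ is non-negative. For a fixed pair of states the torus term dominates as $g\to0$. However, there are infinitely many pairs, and the torus term decays like the fourth inverse power of the differences $n_i-m_i$. The three insertion integrals supply only three inverse powers. Our first result controls all genera and all mode numbers together.

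**Theorem 1.** *Let $m\ne n$ be in the same sector. Then $F_1(m,n)>0$, and for every $h\ge2$,*
$$
|F_h(m,n)|\le\kappa_h\,F_1(m,n),\qquad 
\kappa_h=\frac{512\,h(2h-1)(2h+3)(4h-1)}{3\cdot4^h\,(2h+1)!}. \tag{1.4}
$$
*For $0<g\le1$ we have $p_{mn}\ge0$ for all $m,n$, with strict inequality within each sector.*

The genus two result of [8] is used only for the range $1/6<g\le1$.

Non-negativity does not by itself guarantee that $\hat U$ exists. Our second result addresses this. We write $|d|=\max_i|d_i|$.

**Theorem 2.** *There are constants $g_1,c_1,C_1>0$ with the following property. Let $0<g\le g_1$ and $R=e^{c_1/\sqrt g}$. There is a symmetric unitary operator $\hat U(g)$ for which (1.3) holds exactly whenever $0<|n-m|\le R$, and*
$$
\sup_m\sum_n\Big|\,|\langle m|\hat U(g)|n\rangle|^2-p_{mn}\Big|\le C_1\,g^2e^{-c_1/\sqrt g}. \tag{1.5}
$$

So unitarity does not obstruct the dictionary at any order of string perturbation theory.

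In Sec. 2 we rewrite the insertion integrals as sums over reconnections. In Sec. 3 we derive torus formulas that include all degeneracies with $m\ne n$. We prove Theorem 1 in Sec. 4 and Theorem 2 in Sec. 5, and conclude in Sec. 6. Two elementary facts are proven in Appendix A.

## 2 The Diagrams and Their Reconnections

We use the notation $e(x)=e^{2\pi ix}$ and call $d_i=n_i-m_i$ the *transfers*. Their sum is zero.

A genus $h$ diagram cuts the incoming circle $\mathbb R/\mathbb Z$ into $4h$ segments of lengths $x_1,\dots,x_{4h}$ and reassembles them in another cyclic order. This defines a piecewise translation $T$ from the incoming circle to the outgoing one. There are $(4h-1)!!/(2h+1)$ diagrams [10]. The integral formula of [6, 7] can be written as
$$
F_h(m,n)=w_h\,\langle\Phi_1\Phi_2\Phi_3\rangle,\qquad 
\Phi_i=\int_0^1 e\big(n_iT(y)-m_iy\big)\,dy. \tag{2.1}
$$
The bracket is the uniform average over the diagrams and over the simplex $\sum_a x_a=1$. In [7] the third mode is placed in the first segment. Releasing it and dividing by $4h$ gives (2.1), since the set of diagrams is closed under cyclic relabeling.

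Let $\alpha$ and $\beta$ be the successor permutations of the segments on the incoming and outgoing circles. Then $\alpha^{-1}\beta$ is a product of $2h$ disjoint transpositions; see Sec. 2.2 of [8]. We call each transposition $r=(A\,C)$ a *reconnection*. It involves four distinct segments:
$$
A,\qquad C,\qquad B=\alpha(A)=\beta(C),\qquad D=\alpha(C)=\beta(A).
$$

Suppose $A$ ends at the incoming and outgoing positions $(y,t)$, and $C$ ends at $(y',t')$. Then $B$ starts at $(y,t')$ and $D$ starts at $(y',t)$. We integrate over each segment and group the endpoint terms by reconnection. This gives
$$
2\pi i\,d_i\,\Phi_i=\sum_{r}\xi_{r,i},\qquad 
\xi_{r,i}=\big(e(-m_iy)-e(-m_iy')\big)\big(e(n_it)-e(n_it')\big). \tag{2.2}
$$
In particular $|\xi_{r,i}|\le4$, and
$$
|\Phi_i|\le\min\Big(1,\frac{4h}{\pi|d_i|}\Big). \tag{2.3}
$$
By level matching, a product with one factor $\Phi_i$ or $\xi_{r,i}$ for each mode does not depend on the origins of the two circles.

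The number three enters through the following cancellation. If $|z_i|=1$ and $z_1z_2z_3=1$, then $\prod_i(1-z_i)=\sum_i(\bar z_i-z_i)$ is purely imaginary. The product $\xi_{r,1}\xi_{r,2}\xi_{r,3}$ consists of two such factors, so it is real. It is divided by $(2\pi i)^3$, while $F_h$ is real, so it drops out. Hence, when no transfer vanishes,
$$
F_h=w_h\,\mathrm{Re}\;\frac{1}{(2\pi i)^3d_1d_2d_3}\sum_{r_1,r_2,r_3\ \text{not all equal}}\langle\xi_{r_1,1}\,\xi_{r_2,2}\,\xi_{r_3,3}\rangle. \tag{2.4}
$$
Reality was used in a similar way for generic torus integrals in Sec. 3.2 of [6].

## 3 Genus One

The torus function was computed case by case in [4], and its sign was settled in [7]. We need a lower bound that is uniform over all degenerate cases, so we derive formulas that treat these cases together.

Put $s=x_1$, $u=x_2+x_3$ and $v=x_3+x_4$. The displacement $T(y)-y$ equals $0,\ v,\ v-u,\ -u$ on the four segments. The other lengths are
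$$
x_2=1-v-s,\qquad x_3=u+v-1+s,\qquad x_4=1-u-s.
$$
The variables $u,v$ run over $[0,1]$, and $s$ runs from $s_-=\max(0,1-u-v)$ to $s_+=\min(1-u,1-v)$. We have $F_1=\frac14\int du\,dv\,ds\,\Phi_1\Phi_2\Phi_3$.

The two reconnections contribute $e(d_is)X_i$ and $-Y_i$ to (2.2), where
$$
X_i=(1-e(-m_iu))(1-e(n_iv)),\qquad Y_i=(1-e(-n_iu))(1-e(m_iv)). \tag{3.1}
$$
A cyclic relabeling of the segments preserves the measure and exchanges the two reconnections. Terms related by this exchange therefore have equal integrals.

For $m\ne n$, at most one transfer vanishes. In Secs. 3.1 and 3.2 we assume that all six mode numbers are non-zero.

### 3.1 No transfer vanishes

Let $\{i,j,k\}=\{1,2,3\}$. We have $X_iY_jY_k=P(u)Q(v)$ with
$$
\begin{aligned}
P&=(1-e(-m_iu))(1-e(-n_ju))(1-e(-n_ku)),\\ 
Q&=(1-e(n_iv))(1-e(m_jv))(1-e(m_kv)).
\end{aligned}
$$
Level matching gives $\bar P=-e(-d_iu)P$ and $\bar Q=-e(-d_iv)Q$. So $e(d_is_-)PQ$ is $PQ$ or its conjugate, and $e(d_is_+)PQ$ is $-\bar PQ$ or its conjugate. The real part of their difference is $-2\,\mathrm{Re}P\;\mathrm{Re}Q$ at every point. Thus, for $d_i\neq0$,
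$$
\mathrm{Re}\int du\,dv\,\big[e(d_is_+)-e(d_is_-)\big]X_iY_jY_k=-2\mu_i\nu_i, \tag{3.2}
$$
where $\mu_i$ and $\nu_i$ are the constant terms of $P$ and $Q$:
$$
\mu_i=1+\delta_{m_i,-n_j}+\delta_{m_i,-n_k},\qquad \nu_i=1+\delta_{n_i,-m_j}+\delta_{n_i,-m_k}.
$$
Performing the $s$ integral in (2.4) now gives
$$
F_1=-\frac1{16\pi^4d_1d_2d_3}\sum_{i=1}^3\frac{\mu_i\nu_i}{d_i}. \tag{3.3}
$$
When all $\mu_i=\nu_i=1$, this is the generic formula of [4].

We claim that degeneracies never decrease (3.3). Relabel the modes so that $d_1,d_2$ have the same sign, and put $a=|d_1|$, $b=|d_2|$. Then
$$
16\pi^4F_1=\frac1{ab(a+b)}\Big(\frac{\mu_1\nu_1}a+\frac{\mu_2\nu_2}b-\frac{\mu_3\nu_3}{a+b}\Big). \tag{3.4}
$$
For $i=1,2$ let $\sigma_i=\delta_{m_3,-n_i}$, $\tau_i=\delta_{n_3,-m_i}$ and $\gamma_i=\sigma_i+\tau_i+\sigma_i\tau_i$. Then $\mu_i\nu_i-1\ge\gamma_i$, while
$$
\mu_3\nu_3-1=\gamma_1+\gamma_2+\sigma_1\tau_2+\sigma_2\tau_1\le(\sqrt{\gamma_1}+\sqrt{\gamma_2})^2\le(a+b)\Big(\frac{\gamma_1}a+\frac{\gamma_2}b\Big).
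$$
The last step is the Cauchy–Schwarz inequality. This proves the claim, which reads
$$
F_1\ge\frac{a^2+ab+b^2}{16\pi^4\,a^2b^2(a+b)^2}. \tag{3.5}
$$

### 3.2 One transfer vanishes

Let $m_3=n_3=l$ and $d_1=-d_2=d\ne0$. Then
$$
\Phi_3=x_1+x_2\,e(lv)+x_3\,e(l(v-u))+x_4\,e(-lu),
$$
and the exchange symmetry gives
$$
F_1=\frac{S_1+S_2}{8\pi^2d^2},\qquad S_1=\mathrm{Re}\!\int\Phi_3Y_1Y_2,\qquad S_2=-\mathrm{Re}\!\int\Phi_3\,e(ds)X_1Y_2. \tag{3.6}
$$
Both integrals are over $u,v,s$. We write $\delta=\delta_{m_1,n_2}=\delta_{m_2,n_1}$.

**The term $S_1$.** The function $H=Y_1Y_2$ satisfies $\bar H=e(l(v-u))H$ and $e(lv)H(u,v)=H(u,1-v)$. Therefore
$$
\mathrm{Re}\,(\Phi_3H)=(x_1+x_3)\,\mathrm{Re}\,H(u,v)+(x_2+x_4)\,\mathrm{Re}\,H(u,1-v).
$$
The $s$ integrals of $x_1+x_3$ and $x_2+x_4$ are $G(u,v)$ and $G(u,1-v)$, where
$$
G(u,v)=\min(u,v)-uv=\sum_{j\ne0}\frac{(1-e(ju))(1-e(-jv))}{4\pi^2j^2}.
$$
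So $S_1=2\,\mathrm{Re}\int GH\,du\,dv$. Taking constant terms in $u$ and $v$, we find
$$
2\pi^2S_1=\sum_{j\ne0}\frac{a_j(m)\,a_j(n)}{j^2},\qquad a_j(m)=1+\delta_{j,m_1}+\delta_{j,m_2}-\delta_{j,-l}.
$$
None of $m_1,m_2,n_1,n_2$ equals $-l$, so
$$
2\pi^2S_1=\frac{\pi^2}3-\frac1{l^2}+\Big(1+\frac\delta2\Big)\sum_{i=1}^2\Big(\frac1{m_i^2}+\frac1{n_i^2}\Big). \tag{3.7}
$$

**The term $S_2$.** Since $\partial_s\Phi_3=Y_3$, an antiderivative of $\Phi_3\,e(ds)$ is
$$
\frac{\Phi_3\,e(ds)}{2\pi id}+\frac{Y_3\,e(ds)}{4\pi^2d^2}.
$$
By (3.2), the second piece contributes $\mu_1\nu_1/(2\pi^2d^2)$ to $S_2$. The first piece contributes
$$
-\mathrm{Re}\,\frac{L_2+L_4-L_1-L_3}{2\pi id},
$$
where $L_a$ is the integral of $\Phi_3\,e(ds)X_1Y_2$ over the face $x_a=0$.

Relabeling the segments by two steps preserves each reconnection, so $L_3=L_1$ and $L_4=L_2$. Reversing the orientation of both circles acts as $x_1\leftrightarrow x_2$, $x_3\leftrightarrow x_4$ and conjugates the integrand, so $L_2=\bar L_1$. Hence
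$$
S_2=\frac{\mu_1\nu_1}{2\pi^2d^2}+\frac{2}{\pi d}\,\mathrm{Im}\,L_1. \tag{3.8}
$$

To compute $\mathrm{Im}\,L_1$, write $X_1Y_2=P(u)Q(v)$, where now
$$
\begin{aligned}
P&=1-e(-m_1u)-e(-n_2u)+e((d+l)u),\\
Q&=1-e(n_1v)-e(m_2v)+e((d-l)v).
\end{aligned}
$$
We also need
$$
\begin{aligned}
P'&:=e(-lu)P=e(-lu)-e(m_2u)-e(n_1u)+e(du),\\
Q'&:=e(lv)Q=e(lv)-e(-n_2v)-e(-m_1v)+e(dv).
\end{aligned}
$$
The integrand of $L_1$ is $x_2PQ'+x_3P'Q'+x_4P'Q$. Neither $P'$ nor $Q'$ has a constant term. With subscripts denoting Fourier coefficients, (A.1) gives
$$
4\pi\,\mathrm{Im}\,L_1=\sum_{j\ne0}\frac{P_jQ'_j+P'_jQ_j}{j}.
$$
The only frequencies common to $P$ and $Q'$ are $-m_1$ and $-n_2$. Any other coincidence would force $d$ or a mode number to vanish. Likewise, the only frequencies common to $P'$ and $Q$ are $n_1$ and $m_2$. Thus
$$
4\pi\,\mathrm{Im}\,L_1=(1+\delta)\Big(\frac1{n_1}+\frac1{m_2}-\frac1{m_1}-\frac1{n_2}\Big)=-(1+\delta)\,d\sum_{i=1}^2\frac1{m_in_i}.
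$$

Combining this with (3.6)–(3.8), we obtain
$$
16\pi^4d^2F_1=\frac{\pi^2}3-\frac1{l^2}+\frac{\mu_1\nu_1}{d^2}+\sum_{i=1}^2\Big[\Big(1+\frac\delta2\Big)\Big(\frac1{m_i^2}+\frac1{n_i^2}\Big)-\frac{1+\delta}{m_in_i}\Big]. \tag{3.9}
$$
This reproduces cases 1 and 3 in Sec. 3 of [7] and covers their further degenerations. Each square bracket is non-negative, so
$$
F_1\ge\frac{\pi^2-3}{48\pi^4d^2}. \tag{3.10}
$$

### 3.3 Two string modes

If $m_3=n_3=0$ and $m_1\neq n_1$ are non-zero, the torus function is [2, 3]
$$
F_1=\begin{cases}
\dfrac1{4\pi^2d^2}\Big(\dfrac13+\dfrac1{\pi^2m_1^2}+\dfrac1{\pi^2n_1^2}-\dfrac3{2\pi^2m_1n_1}-\dfrac1{2\pi^2d^2}\Big),& n_1\ne-m_1,\\[3mm]
\dfrac1{48\pi^2m_1^2}+\dfrac{35}{128\pi^4m_1^4},& n_1=-m_1,
\end{cases}
$$
with $d=n_1-m_1$. Both expressions are at least $\frac1{4\pi^2d^2}\big(\frac13-\frac1{2\pi^2}\big)$. So (3.10) holds in this sector too.

## 4 Higher Genus

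### 4.1 A useful deformation

Fix a diagram and a reconnection $r$ with segments $A,B,C,D$. Move its four points $y,y',t,t'$ forward by $\epsilon$, keeping all other cuts on both circles fixed. On each circle this lengthens $A$ and $C$ by $\epsilon$ and shortens $B$ and $D$ by $\epsilon$. The two circles remain consistent, so the motion is a translation inside the simplex, generated by
$$
V_r=\partial_{x_A}+\partial_{x_C}-\partial_{x_B}-\partial_{x_D}.
$$
In the theory of interval exchanges such motions are known as real Rel deformations; see e.g. [9].

By (2.2), the motion multiplies $\xi_{r,i}$ by $e(d_i\epsilon)$ and leaves $\xi_{r',i}$ unchanged for $r'\ne r$. A product $\Psi=\prod_i\xi_{r_i,i}$ therefore satisfies
$$
V_r\Psi=2\pi i\,d(r)\,\Psi,\qquad d(r)=\sum_{i:\,r_i=r}d_i.
$$
We integrate this equation over the simplex. The left side reduces to integrals over the four faces where $x_A$, $x_B$, $x_C$ or $x_D$ vanishes. Each face has volume $1/(4h-2)!$, and the simplex has volume $1/(4h-1)!$. So, whenever $d(r)\ne0$, the simplex average satisfies
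$$
|\langle\Psi\rangle|\le\frac{2(4h-1)}{\pi|d(r)|}\,\sup|\Psi|. \tag{4.1}
$$
This estimate depends only on the transfers. Degeneracies such as $m_i=\pm n_j$ do not affect it.

In every term of (2.4), some mode is alone on its reconnection. So (4.1) supplies the missing fourth inverse power.

### 4.2 The result

Suppose first that no transfer vanishes, and let $a,b$ be as in (3.4). The terms of (2.4) are of two kinds.

- For each $i$, there are $2h(2h-1)$ terms in which the other two modes share a reconnection. We apply (4.1) with $d(r)=d_i$.
- There are $2h(2h-1)(2h-2)$ terms with three different reconnections. We apply (4.1) with $|d(r)|=a+b$.

Using $|\Psi|\le64$, we find
$$
\begin{aligned}
\frac{|F_h|}{w_h}&\le\frac{32h(2h-1)(4h-1)}{\pi^4\,ab(a+b)}\Big(\frac1a+\frac1b+\frac{2h-1}{a+b}\Big)\\
&=\frac{32h(2h-1)(4h-1)}{\pi^4}\cdot\frac{a^2+ab+b^2+2h\,ab}{a^2b^2(a+b)^2}.
\end{aligned}
$$
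Since $3ab\le a^2+ab+b^2$, comparison with (3.5) gives
$$
\frac{|F_h|}{F_1}\le512\,w_h\,h(2h-1)(4h-1)\Big(1+\frac{2h}3\Big)=\kappa_h.
$$

If one transfer vanishes, (2.3) gives $|F_h|\le16h^2w_h/(\pi^2d^2)$. Comparison with (3.10) then gives
$$
\frac{|F_h|}{F_1}\le\frac{768\pi^2}{\pi^2-3}\,h^2w_h<1152\,h^2w_h<\kappa_h.
$$
This proves (1.4).

We now sum over the genus. We have $\kappa_2=392/15$ and $\kappa_3=11/14$. The ratio $\kappa_{h+1}/\kappa_h$ decreases with $h$ and equals $28/(9\cdot288)<1/90$ at $h=3$. Thus
$$
\sum_{h\ge3}\kappa_h<\frac{11}{14}\cdot\frac{90}{89}<\frac45.
$$
For $m\ne n$ in the same sector and $0<g\le1$, it follows that
$$
\Big|\frac{W(g)\,p_{mn}}{g^2F_1(m,n)}-1\Big|\le\frac{392}{15}g^2+\frac45g^4. \tag{4.2}
$$
The right side is less than $3/4$ for $g\le1/6$, so $p_{mn}>0$ in this range.

If we use $F_2\ge0$ from [8], we may drop the genus two term from the lower bound. Then
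$$
W(g)\,p_{mn}\ge g^2F_1(m,n)\Big(1-\frac45g^4\Big)>0,\qquad 0<g\le1. \tag{4.3}
$$

On the diagonal, $|F_h|\le w_h$ gives $W(g)p_{mm}\ge2-W(g)>0$ for $g\le1$. Between different sectors some $\Phi_i$ vanishes identically, because $T$ preserves length. This completes the proof of Theorem 1. $\square$

### 4.3 Four string modes

With four modes the torus function can be negative [6], and the sign of the leading term for large mode numbers was discussed in [7]. The estimate (4.1) shows that no value of the coupling removes this negativity.

Formula (2.1) now has four factors. Take $m=\Lambda(1,1,1,-3)$ and $n=2m$, and let $\Lambda\to\infty$. No non-empty proper subset of the transfers sums to zero. By (4.1), only the terms with all four modes on one reconnection survive in the limit.

Such a term is a product of two factors $(1-z)^3(1-z^{-3})$, with $z=e(-\Lambda(y'-y))$ and $z=e(2\Lambda(t'-t))$. Among the four segments of the reconnection, the arc from $y$ to $y'$ contains exactly $B,C$, and the arc from $t$ to $t'$ contains exactly $D,C$. So the two arc lengths have a joint density. By the Riemann–Lebesgue lemma, the average tends to the product of the constant terms, which is $4$.

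There are $2h$ reconnections, so $\Lambda^4F_h\to-hw_h/(6\pi^4)$. The bound (2.3) allows us to sum over $h$, and
$$
\lim_{\Lambda\to\infty}\Lambda^4p_{mn}=-\frac{g\,W'(g)}{12\pi^4\,W(g)}<0\qquad\text{for every }g>0.
$$

## 5 The Unitary Operator

We return to three modes and prove Theorem 2, working in one sector at a time. Put $[x]=1+|x|$ and
$$
\omega(d)=\frac1{[d_1][d_2]}+\frac1{[d_1][d_3]}+\frac1{[d_2][d_3]}.
$$

For $m\ne n$ in the sector, $F_1$ lies between two positive constant multiples of $\omega(n-m)^2$. When no transfer vanishes, this follows from (3.4), (3.5) and $\mu_i\nu_i\le9$. Otherwise it follows from (2.3) and (3.10). By (4.2), there are absolute constants $0<c\le C$ such that
$$
c\,g\,\omega(n-m)\le\sqrt{p_{mn}}\le C\,g\,\omega(n-m),\qquad m\ne n,\quad g\le\tfrac16. \tag{5.1}
$$

For a matrix $X$ let $\|X\|=\sup_{m,n}|X_{mn}|/\omega(n-m)$. We call $K$ a *band matrix* if $K_{mn}=0$ for $|n-m|>R$. By (A.2), a band matrix satisfies
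$$
\|KX\|,\ \|XK\|\le52\lambda^2\|K\|\,\|X\|,\qquad \lambda=\sum_{x\in\mathbb Z,\ |x|\le R}\frac1{[x]}\le1+2\log(1+R). \tag{5.2}
$$

Put $\rho=2Cg$ and $\eta=52\lambda^2\rho$. With $R=e^{c_1/\sqrt g}$ we have $g\lambda^2\le(3\sqrt g+2c_1)^2$. We can therefore fix $c_1$ and $g_1\le1/6$ so that $\eta\le c/(8C)$ for all $g\le g_1$.

Let $\mathcal B$ be the complete metric space of real symmetric band matrices with zero diagonal and $\|K\|\le\rho$. Each $K\in\mathcal B$ is a bounded self-adjoint operator, so $e^{iK}$ is unitary and symmetric. For $m\ne n$,
$$
|(e^{iK})_{mn}|^2=(\sin K)_{mn}^2+(\cos K-1)_{mn}^2. \tag{5.3}
$$

For $K,K'\in\mathcal B$, the bound (5.2) gives
$$
\|K^j\|\le\rho\eta^{j-1},\qquad \|K^j-K'^j\|\le j\eta^{j-1}\|K-K'\|.
$$
Summing the power series, we see that $\cos K-1$ and $K-\sin K$ have norm at most $\rho\eta$. Their Lipschitz constants on $\mathcal B$ are at most $2\eta$ and $\eta$ respectively. In particular, (5.1) gives
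$$
|(\cos K-1)_{mn}|\le\tfrac14\sqrt{p_{mn}},\qquad m\ne n.
$$

We may thus define
$$
\mathcal T(K)_{mn}=\sqrt{p_{mn}-(\cos K-1)_{mn}^2}+(K-\sin K)_{mn},\qquad 0<|n-m|\le R,
$$
with all other entries zero. This matrix is real and symmetric, and $\|\mathcal T(K)\|\le Cg+\rho\eta\le\rho$. So $\mathcal T$ maps $\mathcal B$ into itself.

The function $z\mapsto\sqrt{p-z^2}$ has slope less than one in absolute value for $|z|\le\sqrt p/4$. Hence $\mathcal T$ has Lipschitz constant at most $3\eta<1$, and it has a fixed point $K$. By (5.3), the operator $\hat U=e^{iK}$ satisfies (1.3) exactly for $0<|n-m|\le R$.

It remains to estimate the other entries. Since $\|\hat U-1\|\le2\rho$, both $|\hat U_{mn}|^2$ and $p_{mn}$ are $O(g^2\omega(n-m)^2)$ off the diagonal. If $|d|>R$, every pair of transfers contains one of absolute value greater than $R/2$. Therefore
$$
\sum_{|d|>R}\omega(d)^2=O(1/R).
$$
The total discrepancy outside the band is thus $O(g^2/R)$ in each row. The rows of both matrices sum to one, so the discrepancy on the diagonal obeys the same bound. This proves (1.5). $\square$

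## 6 Conclusion

The main result is the bound (1.4) of every genus by genus one. It shows that, for $g\le1$, the all-genus BMN two-point functions with three string modes form a probability distribution for every initial state. It also yields a unitary operator that realizes the dictionary (1.3) up to non-perturbatively small errors.

We have not proven the full conjecture of [7]. The sign of $F_h$ for $h\ge3$ is not determined by our estimates, and neither is the sign of $p_{mn}$ for $g>1$. The bound (4.1) treats each diagram separately and discards the cancellations between the faces of its simplex. In view of the negative string diagrams in [8], a proof at every genus will have to use the sum over diagrams. It would also be interesting to remove the error in Theorem 2, which arises because $\omega$ fails to be summable by two powers of a logarithm.

## Appendix A Some Standard Integrals and Sums

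**Triangle integrals.** We use the standard integrals of [6, 7],
$$
I(u_1,\dots,u_4)=\int d^4z\;\delta\Big(\sum_a z_a-1\Big)\,e\Big(\sum_a u_az_a\Big),\qquad z_a\ge0.
$$
For integer arguments, $I$ is real unless exactly three arguments coincide. In that case $\mathrm{Im}\,I(u_1,u_1,u_1,u_2)=1/\big(4\pi(u_2-u_1)\big)$; see eq. (3.7) of [6].

On the face $x_1=0$ of Sec. 3, we have $e(ju+j'v)=e(-j'x_2-jx_4)$ for integers $j,j'$. A factor $x_a$ in the integrand repeats the frequency of $x_a$ and so produces a standard integral with four arguments. Hence, on this face,
$$
\begin{aligned}
\mathrm{Im}\!\int x_2\,e(ju+j'v)&=\frac{\delta_{j,j'}}{4\pi j'}&&(j'\ne0),\\
\mathrm{Im}\!\int x_4\,e(ju+j'v)&=\frac{\delta_{j,j'}}{4\pi j}&&(j\ne0),\\
\mathrm{Im}\!\int x_3\,e(ju+j'v)&=0&&(jj'\ne0).
\end{aligned} \tag{A.1}
$$

**A convolution bound.** With $x$ running over level-matched triples, we claim that
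$$
\sum_{|x|\le R}\omega(x)\,\omega(d-x)\le52\lambda^2\,\omega(d). \tag{A.2}
$$
For any integer $y$, the sum of $1/[x-y]$ over integers $|x|\le R$ is at most $\lambda$. Together with $[y]\le[x]+[y-x]$, this gives the one-dimensional bound
$$
\sum_{|x|\le R}\frac1{[x][y-x]}\le\frac{2\lambda}{[y]}. \tag{A.3}
$$

Expand the product in (A.2) into nine terms. The three terms with the same pair of indices in both factors split into two one-dimensional sums. By (A.3) they total at most $4\lambda^2\omega(d)$.

A typical one of the other six terms is
$$
\sum_{x_1,x_2}\frac1{[x_1][x_2][d_1-x_1][d_3+x_1+x_2]}\le2\lambda\sum_{|x_1|\le R}\frac1{[x_1][x_1-d_1][x_1+d_3]}.
$$
The three points $0,\ d_1,\ -d_3$ have mutual distances $|d_1|,|d_2|,|d_3|$. If $y$ is the one nearest to $x_1$, then $[x_1-y']\ge[y-y']/2$ for each of the other two points $y'$. So the last sum is at most $4\lambda\,\omega(d)$. The six terms total at most $48\lambda^2\omega(d)$, which proves (A.2).

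## References

[1] D. Berenstein, J. Maldacena and H. Nastase, "Strings in flat space and pp waves from $\mathcal N=4$ super Yang Mills," JHEP 04 (2002) 013, hep-th/0202021.

[2] C. Kristjansen, J. Plefka, G. W. Semenoff and M. Staudacher, "A new double-scaling limit of $\mathcal N=4$ super Yang-Mills theory and pp-wave strings," Nucl. Phys. B643 (2002) 3, hep-th/0205033.

[3] N. R. Constable, D. Z. Freedman, M. Headrick, S. Minwalla, L. Motl, A. Postnikov and W. Skiba, "PP-wave string interactions from perturbative Yang-Mills theory," JHEP 07 (2002) 017, hep-th/0205089.

[4] M.-x. Huang, "Higher genus BMN correlators: factorization and recursion relations," arXiv:1009.5447.

[5] M.-x. Huang, "Note on S-channel factorization in multitrace Berenstein-Maldacena-Nastase correlators," arXiv:1909.06995.

[6] B.-n. Du and M.-x. Huang, "Free BMN correlators with more stringy modes," JHEP 03 (2021) 246, arXiv:2101.07484.

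[7] B.-n. Du and M.-x. Huang, "Non-negativity of BMN two-point functions with three string modes," JHEP 08 (2021) 006, arXiv:2104.12502.

[8] M.-x. Huang, "AI for BMN strings," arXiv:2609.39769.

[9] Y. N. Minsky and B. Weiss, "Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges," arXiv:1102.4719.

[10] J. Harer and D. Zagier, "The Euler characteristic of the moduli space of curves," Invent. Math. 85 (1986) 457.
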